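\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{nonumbertheorem}{Theorem}
\newtheorem*{nonumbercorollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\sone}{\mathrm{S}^1}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\title[Torus symmetry and quaternionic projective spaces]{Torus symmetry and the Petrie problem for quaternionic projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
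Petrie conjectured that a homotopy complex projective space with a non-trivial smooth circle action has standard Pontryagin classes. We prove that the corresponding statement for quaternionic projective spaces is false. For every odd $m\geq 3$, infinitely many homotopy $\HP^m$, distinguished by their Pontryagin classes, admit semifree circle actions. We also prove that the statement becomes true, in all dimensions and for all manifolds with the integral cohomology of $\HP^m$, when the circle is replaced by a torus of rank four. The second result rests on a containment lemma derived from the Sylvester--Gallai theorem.
\end{abstract}

\maketitle

\section*{Introduction}

This article asks how much torus symmetry forces a homotopy quaternionic projective space to have the Pontryagin classes of $\HP^m$. The model for this question is Petrie's conjecture from 1972, which says that a homotopy $\CP^m$ with a non-trivial smooth circle action has total Pontryagin class $(1+x^2)^{m+1}$ (see \cite{Petrie72}). Petrie \cite{Petrie73} proved this for actions of $T^m$, Dessai and Wilking \cite{DessaiWilking} for actions of $T^d$ with $m<4d-1$, and Dessai and Wiemeler \cite{DessaiWiemeler} for actions of $T^2$ with $m<12$. Further cases are surveyed in Dessai \cite{Dessai}, who distinguishes a strong question (are the Pontryagin classes standard?) from a weak one (are they standard up to finite ambiguity?).

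Both questions make sense for $\HP^m$ with $m\geq 2$. Here the standard class is
\[p(\HP^m)=(1+u)^{2m+2}(1+4u)^{-1}\]
for a suitable generator $u$ in degree four. For $m=2$ the answer is positive, since the signature and the vanishing of the $\hat A$--genus \cite{AtiyahHirzebruch} determine the Pontryagin numbers. For general $m$, Hsiang and Su \cite{HsiangSu} analyzed the weights of torus actions up to rational multiples, and Wilking \cite[Theorem 3]{Wilking} treated actions of the maximal rank $m+1$. As far as we know, the two questions have remained open for $m\geq 3$, and no rank independent of $m$ was known to force standard Pontryagin classes.

Our first result answers both questions in the negative, starting in the lowest possible dimension.

\begin{nonumbertheorem}[Theorem \ref{thm:rank1}]
Let $m\geq 3$ be odd, and let $k$ be a positive integer all of whose prime factors exceed $2m+2$. There is a closed smooth manifold $M$, homotopy equivalent to $\HP^m$, that admits a smooth semifree circle action and satisfies
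\[p(M)=(1+k^2u)^{2m+2}(1+4k^2u)^{-1}\]
for a generator $u\in H^4(M;\Z)$.
\end{nonumbertheorem}

Since $p_1(M)=(2m-2)k^2u$ and rational Pontryagin classes are topological invariants, these manifolds are pairwise non-homeomorphic. Our second result shows that a fixed amount of additional symmetry excludes such examples in every dimension.

\begin{nonumbertheorem}[Theorem \ref{thm:rank4}]
If a closed smooth manifold $M$ has the integral cohomology ring of $\HP^m$ and admits a smooth effective action of $T^4$, then
\[p(M)=(1+u)^{2m+2}(1+4u)^{-1}\]
for a generator $u\in H^4(M;\Z)$.
\end{nonumbertheorem}

By surgery theory, the Pontryagin classes determine a homotopy $\HP^m$ up to finitely many diffeomorphism types. Also, a compact Lie group of rank at most three has dimension at most $21$. This gives the following.

\begin{nonumbercorollary}
For each $m\geq 2$, only finitely many homotopy $\HP^m$ admit an effective $T^4$--action, while for odd $m$ infinitely many admit an effective circle action. If a cohomology $\HP^m$ has non-standard Pontryagin classes, then every compact Lie group acting smoothly and effectively on it has dimension at most $21$.
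\end{nonumbercorollary}

We do not decide the cases of rank two and three, or that of circle actions with $m\geq 4$ even. We also do not settle Petrie's original conjecture.

The proof of the rank four theorem resembles an argument of Amann and Kennard \cite{AmannKennard}, whose terminology we borrow. They compute Euler characteristics, signatures, and elliptic genera of positively curved manifolds in two steps. A \textit{containment lemma} shows that the fixed-point set lies in a union of very few isotropy submanifolds, and the resulting \textit{isotropy rigidity} determines the invariants. Their containment lemma comes from Frankel's theorem, which is not available to us. Instead we view the fixed-point components as a finite point configuration and obtain containment from the Sylvester--Gallai theorem (see Lemma \ref{lem:containment}). Real projective combinatorics was used earlier by Nienhaus \cite{Nienhaus}, building on Kennard--Wiemeler--Wilking \cite{KWW}, to recognize rational cohomology rings from torus actions.

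One source of ideas is the classical theory. Lemma \ref{lem:squares} goes back to Hsiang and Su, and the index argument in Lemma \ref{lem:Petrie} is Petrie's. We include proofs in the form we need. Petrie's exotic actions on $\CP^3$ show that isotropy representations need not be linear (see \cite{PetrieExotic}). Accordingly, we prove only that their deviation from the linear model is the same at all fixed points.

The examples are built by equivariant surgery, treating small and large primes separately. This is in the spirit of the propagation of group actions of Cappell and Weinberger \cite{CappellWeinberger}. The construction occupies Section \ref{sec:rank1} and can be read independently.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

All actions are smooth. A \textit{cohomology $\CP^k$} or \textit{cohomology $\HP^k$} is a closed smooth manifold with the corresponding integral cohomology ring. We call these \textit{complex} and \textit{quaternionic}, respectively, and a point is both.

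\begin{theorem}[Bredon, {\cite[Chapter VII, Sections 3 and 5]{Bredon}}]\label{thm:Bredon}
If a torus acts on a cohomology $\HP^m$, then every fixed-point component is complex or quaternionic. If a torus acts on a cohomology $\CP^m$, then every fixed-point component is complex, and a generator of the second integral cohomology restricts to a generator on each component.
\end{theorem}

Through Section \ref{sec:rank4}, $M$ is a cohomology $\HP^m$ and $T$ is a torus of rank at least four acting effectively on $M$. Let $\Lambda=H^2(BT;\Z)$ be the character lattice, let $V=\Lambda\otimes\Q$, and let $R=\Sym V=H^*(BT;\Q)$. Equivariant cohomology has rational coefficients unless stated otherwise.

Choose a generator $u\in H^4(M;\Z)$ and a lift $\hat u\in H^4_T(M)$. Since $M$ has no odd cohomology, $H_T^*(M)$ is a free $R$--module on $1,\hat u,\ldots,\hat u^m$, and it injects into $H^*_T(M^T)$. Denote the components of $M^T$ by $F_i$, set $\chi_i=\chi(F_i)$, and let $q_i\in\Sym^2V$ be the value of $\hat u$ at a point of $F_i$. The \textit{weights} at $F_i$ are those of the normal representation. They are defined up to sign, and they span $V$ because the action is effective.

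For a subspace $U\subseteq V$, let $K_U\subseteq T$ be the subtorus annihilated by $U$. We call the components of $M^{K_U}$ \textit{faces with direction $U$}. The weights of such a face at $F_i$ are those weights of $M$ that lie in $U$. By the localization theorem for $K_U$, the class $\hat u$ generates the localized equivariant cohomology of $M^{K_U}$, so it takes different values on different components. Hence
\begin{equation}\label{eqn:sameface}
F_i \text{ and } F_j \text{ lie in one face with direction } U \iff q_i-q_j\in U\cdot R.
\end{equation}
In particular, the $q_i$ are distinct.

Let $N\supseteq F_i$ be a face with direction $U$ that is not a point. Lift a generator of $H^*(N;\Z)$ to a $T/K_U$--equivariant class $z$ that vanishes at the points of $F_i$. The powers of $z$ form an $R$--basis of $H^*_T(N)$, and the values of $z$ at fixed points lie in $U$ or $\Sym^2U$. Moreover
\begin{equation}\label{eqn:restriction}
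\hat u|_N=\begin{cases} q_i+bz+c'z^2 & \text{if $N$ is complex,}\\ q_i+c'z & \text{if $N$ is quaternionic,}\end{cases}
\end{equation}
for some $b\in V$ and $c'\in\Q$. For $N=F_i$, we denote the coefficient of $z$ by $b_i$.

\begin{lemma}[Product formula]\label{lem:product}
Let $N\supseteq F_i$ be a face of dimension $4k$, where $k=\chi(N)-1$. If $w$ runs over the weights of $N$ at $F_i$, with multiplicity, then
\[\Big(\int_Nu^k\Big)\prod w=\pm\, b_i^{\chi_i-1}\prod_{j\neq i,\ F_j\subseteq N}(q_i-q_j)^{\chi_j}.\]
\end{lemma}

\begin{proof}
The class $(\hat u-q_i)^{\chi_i-1}\prod_{j\neq i,\,F_j\subseteq N}(\hat u-q_j)^{\chi_j}$ lifts $u^k$. It vanishes on each $F_j\subseteq N$ with $j\neq i$. On $F_i$ it is the right-hand side times the top class. Now apply the localization formula \cite{AtiyahBott}.
\end{proof}

\section{The linear model}\label{sec:model}

In this section we attach a point configuration to the action. It singles out the linear action with which $M$ will be compared.

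\begin{lemma}[cf.\ \cite{HsiangSu}]\label{lem:squares}
After adding an element of $\Sym^2V$ to $\hat u$, there are a non-zero $c\in\Q$ and vectors $a_i$ spanning $V$ such that $q_i=ca_i^2$ for all $i$.
\end{lemma}

\begin{proof}
Apply the product formula to $M$. It shows that $b_i\neq0$ if $F_i$ is not a point, that $M^T$ is disconnected, and that each $q_i-q_j$ with $i\neq j$ is a product of two elements of $V$. Let $P_{ij}$ be the span of the two factors. Its dimension is the rank of the quadratic form $q_i-q_j$. We first claim that
\begin{equation}\label{eqn:bi}
b_i\in P_{ij}\quad\text{if $F_i$ is complex and not a point.}
\end{equation}
The face $N\supseteq F_i$ with direction $P_{ij}$ contains $F_j$. If $N$ is quaternionic, the claim follows from \eqref{eqn:restriction} because $z$ is $T/K_{P_{ij}}$--equivariant. If $N$ is complex, then $b=\pm b_i$ in \eqref{eqn:restriction}, and $q_j-q_i=z_j(b+c'z_j)$, where $z_j$ is the value of $z$ at $F_j$. Both factors lie in $P_{ij}$, so $b$ does as well.

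Set $r_j=q_j-q_1$ and $P_j=P_{1j}$ for $j\neq1$. The weights at $F_1$ span $V$, so the $P_j$ span $V$ by the product formula and \eqref{eqn:bi}. Since $r_j-r_l$ has rank at most two, $P_j\cap P_l=0$ only if both spaces are lines.

Suppose some $P_j$ is a plane. Then every line among the $P_l$ lies in every plane, so the planes span $V$. They meet pairwise and $\dim V\geq4$, so they contain a common line $\Q b$. Any line among the $P_l$ equals $\Q b$. If $P_j$ is a plane, then either $r_j\in bV$, or we may complete the square to get $r_j=c_jv_j^2+\gamma_jb^2$ with $c_j\neq 0$ and $P_j=\langle b,v_j\rangle$. For distinct planes $P_j$ and $P_l$, the difference $r_j-r_l$ has rank three unless both forms are of the first kind, or both are of the second kind and $\gamma_j=\gamma_l$. So either all $r_j$ lie in $bV$, or all planes are of the second kind with a common $\gamma$.

In the first case, a single face with direction $\Q b$ contains $M^T$. By \eqref{eqn:restriction}, the $P_j$ then span at most a plane, a contradiction. In the second case, $q_j-(q_1+\gamma b^2)$ has rank at most one for all $j$. If no $P_j$ is a plane, the same is true of $q_j-q_1$.

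We may therefore assume that $q_j=c_jv_j^2$ for all $j$, where the $v_j$ span $V$. If $v_j$ and $v_l$ are independent, then $c_j/c_l$ is a rational square because $q_j-q_l$ factors. The lemma follows.
\end{proof}

Let $A=\{\pm a_i\}\subseteq V$. We call its elements \textit{vertices}, and we write $F_a=F_{-a}$ for the component belonging to $a\in A$. Set $\chi(a)=\chi(F_a)$ for $a\neq0$, and set $\chi(0)=2\chi(F_0)$ if $0\in A$. Then $\sum_{a\in A}\chi(a)=2m+2$.

A \textit{flat} is an affine subspace $Z=a+U$ with $a\in A$. It is \textit{radial} if it contains $0$. Let $M_Z$ be the face with direction $U$ that contains $F_a$. By \eqref{eqn:sameface}, its fixed-point components are the $F_b$ with $b\in A\cap Z$. The vertices are so far defined only up to a common scalar, which we now fix.

\begin{lemma}[Integrality lemma]\label{lem:integrality}
The vertices can be scaled so that the following hold.
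\begin{enumerate}
\item If $Z$ is a non-radial line or plane spanned by vertices, then $M_Z$ is complex. There is a lift $x\in H^2_T(M_Z)$ of a generator of $H^2(M_Z;\Z)$ such that $\hat u|_{M_Z}=cx^2$ and $x$ has value $a$ at $F_a$ for all $a\in A\cap Z$.
\item For $a\neq0$, the component $F_a$ is complex and $x|_{F_a}=a+y_a$, where the generator $y_a$ is independent of $Z$. If $0\in A$, then $F_0$ is quaternionic.
\item The number $c$ is an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=a+U$ be non-radial and contain a second vertex $a'$. Then $a+a'\notin U$, so $c(a-a')(a+a')\notin\Sym^2U$. By \eqref{eqn:restriction}, $M_Z$ is complex, and hence so is $F_a$. If $F_0$ were complex and not a point, then \eqref{eqn:bi} would place a non-zero vector on every line $\Q a$, which is impossible.

Let $Z$ be a non-radial plane spanned by vertices, and let $z$ be an equivariant lift of a generator of $H^2(M_Z;\Z)$. Its values $z_a$ are distinct by localization. Restricting to the face of the line through $a$ and $a'$, we see that $z_a-z_{a'}=\kappa(a-a')$ for some $\kappa\in\Q$. This ratio is the same for the three sides of a non-degenerate triangle, so it is constant on $Z$. By Theorem \ref{thm:Bredon}, $|\kappa|$ depends only on the pair $a,a'$ and not on $Z$. Any three linearly independent vertices span a non-radial plane, and the vertices span $V$. It follows that $|\kappa|$ is the same for all linearly independent pairs. We scale the vertices to make it equal to one.

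Now $x=\pm z+v$ has the required values for some $v\in V$. The class $\hat u-cx^2$ is a polynomial in $x$ over $R$ of degree at most two with three distinct roots, so it vanishes. As $x^2$ generates $H^4(M_Z;\Z)$, we get $c\in\Z$. Every non-radial line spanned by vertices lies in such a plane, and we restrict $x$ to it. Finally, $y_a$ is determined by $\hat u|_{F_a}=c(a+y_a)^2$.
\end{proof}

For the linear action on $\HP^m$ with weights $A$, the complexified tangent space at $F_a$ has character $\Phi_0(a)$, where
\[\Phi_0(x)=\sum_{b\in A}\chi(b)\big(e^{x-b}+e^{b-x}\big)-2-e^{2x}-e^{-2x}.\]
We define the \textit{defect} $\delta_a\colon V\to\Z$ by writing the character of $T_pM\otimes\C$, for $p\in F_a$, as
\[\Phi_0(a)+\sum_{w\in V}\delta_a(w)e^w.\]
The function $\delta_a$ is even, has finite support, and vanishes at $0$. For $w\neq 0$, note that
\begin{equation}\label{eqn:missing}
\delta_a(w)<0\quad\text{implies that $a+w$ or $a-w$ is a vertex.}
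\end{equation}

By Lemma \ref{lem:integrality}, $b_i=\pm 2ca_i$ whenever $a_i\neq0$ and $F_i$ is not a point. So the product formula for $M$ says that the actual weights and the linear weights at $F_a$ have the same product up to a rational factor. Each direction therefore carries equally many of both. This has three consequences. The sum of $\delta_a$ over each line $\Q w$ is zero. If $a$ is the only vertex on $a+\Q w$, then there is no weight of either kind in $\Q w$. Finally, a radial face $M_U$ has dimension $4(\chi(M_U)-1)$, so it is quaternionic.

\section{Defect lemmas}\label{sec:defect}

We need two kinds of information about defects. The first concerns a single vertex. If $\delta_a$ does not vanish on $\Q w$, we call the two longest vectors in its support on $\Q w$ \textit{outermost}.

\begin{lemma}[Petrie's lemma]\label{lem:Petrie}
Let $Z=a+\Q w$ be a non-radial line through the vertex $a$.
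\begin{enumerate}
\item The actual and linear weights at $F_a$ in $\Q w$ have the same product up to sign.
\item If $\delta_a$ does not vanish on $\Q w$, then it is negative on the outermost vectors, and it is negative on vectors of at least two different lengths in $\Q w$.
\item If $Z$ contains at most two vertices, then $\delta_a$ vanishes on $\Q w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Z$ contains two vertices. Let $\lambda$ generate $\Lambda\cap\Q w$, so that $T$ acts on $M_Z$ through the circle with character $\zeta=e^\lambda$. For $b\in A\cap Z$, the class $x-b$ is integral, so it is the first Chern class of an equivariant line bundle $L_b$. Write $a-b=k_b\lambda$, and denote the weights of $M_Z$ at $F_a$ by $j_i\lambda$.

The manifold $M_Z$ is Spin$^c$, and the action of the double cover of the circle lifts. Twist the Dirac operator by $(L_a-1)^{\chi(a)-1}\prod_{b\neq a}(L_b-1)^{\chi(b)}$. The ordinary index is $\pm1$. In the Lefschetz formula \cite{AtiyahSinger}, only $F_a$ contributes. Up to sign and a power of $\zeta^{1/2}$, its contribution is
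\[\psi(\zeta)=\prod_{b\neq a}(1-\zeta^{k_b})^{\chi(b)}\Big/\prod_i(1-\zeta^{j_i}).\]
Hence $\psi$ is a Laurent polynomial with $\psi(1)=\pm1$. This proves (1).

The $j$-th cyclotomic polynomial divides $\psi$ with multiplicity $-\sum_{i\geq1}\delta_a(ij\lambda)$. Its value at $1$ is not a unit if $j$ is $1$ or a prime power. Therefore
\begin{equation}\label{eqn:counts}
\sum_{i\geq1}\delta_a(ij\lambda)\leq0,\quad\text{with equality if $j$ is $1$ or a prime power.}
\end{equation}
This gives the claim about outermost vectors. Suppose there is only one $k>0$ with $\delta_a(k\lambda)<0$. Then $\delta_a(j\lambda)>0$ for some $j>0$, and $j$ is a proper divisor of $k$ by \eqref{eqn:counts}. Choose a prime power $l$ that divides $k$ but not $j$. By \eqref{eqn:counts}, the sum of $\delta_a(i\lambda)$ over all $i>0$ not divisible by $l$ is zero. But its terms are non-negative and one is positive. This contradiction proves (2), and (3) follows from (2) and \eqref{eqn:missing}.
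\end{proof}

The second lemma compares the defects at two vertices.

\begin{lemma}[Projection lemma]\label{lem:projection}
For distinct vertices $a$ and $b$, the sum of $\delta_a-\delta_b$ over each coset of $\Q(b-a)$ is zero. If the line through $a$ and $b$ is non-radial and contains no other vertex, then the same holds for each coset of $\Z(b-a)$.
\end{lemma}

\begin{proof}
Let $Z$ be the line and $U$ its direction. The function $\Phi_0(x)$ is a sum of terms $\pm e^{kx+v}$ with $k\in\Z$, so $\Phi_0(a)$ and $\Phi_0(b)$ agree modulo $\Z(b-a)$. The representation of $K_U$ on $T_pM$ is constant along $M_Z$, which proves the first claim. In the second case, Lemma \ref{lem:Petrie} shows that all weights of $M_Z$ at $F_a$ equal $\pm(b-a)$. So the full kernel of the character $b-a$ fixes $M_Z$, and we apply the same argument to this group.
\end{proof}

\section{Containment lemma}\label{sec:containment}

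The Sylvester--Gallai theorem states that a finite, non-collinear set in a real projective space has a line containing exactly two of its points (see \cite{BorweinMoser}). It provides, around every line, a face whose fixed-point set is contained in two smaller faces.

\begin{lemma}[Containment lemma]\label{lem:containment}
Let $Z_0$ be a line containing a vertex. There are distinct planes $Z_1,Z_2\supseteq Z_0$, each containing a vertex outside $Z_0$, such that the three-dimensional flat $Z$ which they span satisfies
\[A\cap Z\subseteq Z_1\cup Z_2.\]
If $Z_0$ is non-radial, then so is $Z$.
\end{lemma}

\begin{proof}
The planes spanned by $Z_0$ and a further vertex form a finite subset of a projective space of dimension $\dim V-2\geq2$. This subset spans because $A$ spans $V$ affinely. The Sylvester--Gallai theorem gives $Z_1$ and $Z_2$.

Suppose that $0\in Z\setminus Z_0$, and choose $a\in A\cap Z_0$. The vertex $-a$ lies in $Z\setminus Z_0$, say in $Z_1$. Then $Z_1$ is the linear span of $Z_0$. For a vertex $b\in Z_2\setminus Z_0$, the vertex $-b$ lies in $Z\setminus Z_1$ and hence in $Z_2$. So $0\in Z_2$ and $Z_2=Z_1$, a contradiction.
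\end{proof}

Whenever we apply this lemma, we denote the directions of $Z$ and $Z_i$ by $U$ and $U_i$, and we set $A_i=A\cap(Z_i\setminus Z_0)$ for $i\in\{1,2\}$. Two consequences will be used repeatedly. First, a line in $Z$ that passes through a point of $A_1$ and is not contained in $Z_1$ has at most two vertices. Second, we have the following.

\begin{lemma}[Cancellation lemma]\label{lem:cancellation}
Let $a\in A\cap Z_0$, and let $g$ be a function from $U$ to an abelian group that is supported in $U_1\cup U_2$. Suppose that, for all $b\in A_1\cup A_2$, no coset of $\Q(b-a)$ meets the support of $g$ in exactly one point. Then $g=0$.
\end{lemma}

\begin{proof}
If $w\in U_1\setminus U_0$ and $b\in A_2$, then $w+\Q(b-a)$ meets $U_1\cup U_2$ only in $w$. So $g(w)=0$, and similarly $g$ vanishes on $U_2\setminus U_0$. If $w\in U_0$, then $w+\Q(b-a)$ meets $U_0$ only in $w$, so again $g(w)=0$.
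\end{proof}

\section{Isotropy rigidity}\label{sec:rigidity}

We now show that the defect is nearly independent of the vertex. We proceed from lines to planes to the whole configuration.

\begin{lemma}[Rigidity along lines]\label{lem:lines}
If $Z_0$ is a non-radial line with direction $U_0$, then $\delta_a|_{U_0}$ is the same for all $a\in A\cap Z_0$.
\end{lemma}

\begin{proof}
Apply the containment lemma. Every line in $Z$ is non-radial, so Lemma \ref{lem:Petrie}(3) shows that $\delta_a|_U$ is supported in $U_i$ for $a\in A_i$.

Fix $o\in Z_0$, and let $a\in A_1$ and $b\in A_2$. Every element of $U_1$ is uniquely of the form $w=k(a-o)+v$ with $k\in\Q$ and $v\in U_0$. The coset $w+\Q(b-a)$ meets $U_1$ only in $w$, and it meets $U_2$ only in $w+k(b-a)=k(b-o)+v$. The line through $a$ and $b$ has exactly two vertices. By the projection lemma,
\[\delta_a\big(k(a-o)+v\big)=\delta_b\big(k(b-o)+v\big),\]
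and this number is zero unless $k\in\Z$. Since $a$ and $b$ are arbitrary, it is a function $e(k,v)$ that does not depend on the vertex in $A_1\cup A_2$.

Suppose $e(k,v)\neq0$ for some $k\neq0$. Choose $a\in A_1$ as far from $Z_0$ as possible, and set $y=a-(o-v/k)$. Then $\delta_a(ky)\neq0$, and $\delta_a(jy)=0$ unless $j\in\Z$. If $j>0$ and $\delta_a(jy)<0$, then $a+jy$ or $a-jy$ is a vertex in $Z_1$. Its distance from $Z_0$ is $|1\pm j|$ times that of $a$, so $j\leq2$. By Lemma \ref{lem:Petrie}(2), both $\delta_a(y)$ and $\delta_a(2y)$ are negative, and $\delta_a(jy)=0$ for $j>2$. This is impossible because the sum of $\delta_a$ over $\Q y$ is zero.

Hence $\delta_b|_U$ is one function $\delta'$, supported in $U_0$, for all $b\in A_1\cup A_2$. For $a\in A\cap Z_0$, the function $\delta_a|_U-\delta'$ is supported in $U_1\cup U_2$, since the other lines in $Z$ through $a$ have no second vertex. It vanishes by the projection and cancellation lemmas.
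\end{proof}

Call a non-radial line \textit{defective} if the defect at its vertices does not vanish in its direction. Such a line has at least four vertices. Indeed, by Lemma \ref{lem:Petrie}(2), Lemma \ref{lem:lines}, and \eqref{eqn:missing}, there are two different distances such that every vertex on the line has other vertices at both distances. This is impossible with three or fewer points. In particular, a defective line has at least two \textit{interior} vertices, that is, vertices lying between two others.

\begin{lemma}[Rigidity along planes]\label{lem:planes}
If $Z$ is a non-radial plane with direction $U$, then $\delta_a|_U$ is the same for all $a\in A\cap Z$.
\end{lemma}

\begin{proof}
Suppose not, and fix an area form $\omega$ on $U$. Among the triples $(a,b,w)$ with $a,b\in A\cap Z$, $w\in U$, and $\delta_a(w)\neq\delta_b(w)$, call those \textit{critical} for which $|\omega(w,b-a)|$ attains its maximum $\Delta$. By Lemma \ref{lem:lines}, $\Delta>0$, and a triple stays critical if $a$ or $b$ is moved to another vertex in the direction $w$. A critical triple $(a,b,w)$ has the following properties.

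\begin{enumerate}
\item \textit{There is a critical triple $(a,b,w')$, with $w'$ not parallel to $w$, such that $\delta_a-\delta_b$ has opposite signs at $w$ and $w'$.} The projection lemma gives such a vector $w'$ in $w+\Q(b-a)$.

\item \textit{The function $h=\omega(w,\,\cdot-a)$ attains its maximum or minimum on $A\cap Z$ at $a$ or at $b$.} Say $h(a)<h(b)$, and suppose that $h(a')<h(a)$ and $h(b')>h(b)$ for vertices $a',b'\in Z$. The maximality of $\Delta$ gives $\delta_b(w)=\delta_{a'}(w)=\delta_{b'}(w)=\delta_a(w)$, a contradiction.

\item \textit{If $\delta_a(w)<\delta_b(w)$, then $a+\Q w$ is defective and $w$ is outermost on it.} At least one of the lines $a+\Q w$ and $b+\Q w$ is defective. If both were, we could move $a$ and $b$ to interior vertices, and then the triple from (1) would violate (2). So exactly one is defective. By maximality, $w$ is outermost on it, so the defect there is negative.
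\end{enumerate}

Choose a critical triple with $\delta_a(w)<\delta_b(w)$ and with $a$ interior on $\ell=a+\Q w$. By (1) and (3), there is a critical triple $(a,b,w')$ with $\delta_b(w')<\delta_a(w')$, where $\ell'=b+\Q w'$ is defective and not parallel to $\ell$.

Let $b'$ be any interior vertex of $\ell'$. Applying (1) to $(a,b',w')$ gives a critical triple $(a,b',w'')$ with $\delta_a(w'')<\delta_{b'}(w'')$ and $w''$ not parallel to $\ell'$. Since $b'$ is interior on $\ell'$, property (2) shows that $\omega(w'',\,\cdot-a)$ does not change sign on $A\cap Z$. Since $a$ is interior on $\ell$, the vector $w''$ is parallel to $\ell$. Both $w$ and $w''$ are outermost on $\ell$ by (3), so $w''=\pm w$.

Thus $\omega(w,\,\cdot-a)$ does not change sign on $A\cap Z$, and it has absolute value $\Delta$ at every interior vertex of $\ell'$. There are two such vertices, so $\ell'$ is parallel to $\ell$. This is a contradiction.
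\end{proof}

\begin{lemma}[Global rigidity]\label{lem:global}
There are even, finitely supported functions $\delta\colon V\to\Z$ and $\ep\colon\Z\to\Z$, both vanishing at $0$, such that
\[\sum_w\delta_a(w)e^w=\sum_w\delta(w)e^w+\sum_k\ep(k)e^{ka}\]
for every non-zero vertex $a$. Moreover $\sum_k\ep(k)=0$.
\end{lemma}

\begin{proof}
Fix $w\neq0$, and let $a$ and $b$ be vertices outside $\Q w$. If $a$, $b$, and $w$ are linearly independent, then $\delta_a(w)=\delta_b(w)$ by Lemma \ref{lem:planes}. Otherwise we compare both with a vertex outside their span. Denote the common value by $\delta(w)$.

For $a\neq0$, the function $\delta_a-\delta$ is supported on $\Q a$, and its sum is zero. If $a$ and $b$ are linearly independent, the coset $ka+\Q(b-a)$ meets $\Q a$ only in $ka$ and meets $\Q b$ only in $kb$. By the projection lemma, $\ep(k)=(\delta_a-\delta)(ka)$ does not depend on $a$. The containment lemma provides a non-radial line with exactly two vertices, and the projection lemma for this line shows that $\ep(k)=0$ unless $k\in\Z$.
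\end{proof}

\section{Rank four}\label{sec:rank4}

We can now prove the rigidity theorem.

\begin{theorem}\label{thm:rank4}
If a torus of rank at least four acts smoothly and effectively on a cohomology $\HP^m$, denoted $M$, then $p(M)=(1+u)^{2m+2}(1+4u)^{-1}$ for a generator $u\in H^4(M;\Z)$.
\end{theorem}

The proof takes two lemmas. The first passes from weights to characteristic classes. Set
\[\Phi(x)=\Phi_0(x)+\sum_w\delta(w)e^w+\sum_k\ep(k)e^{kx}.\]
This is a finite integral combination of terms $e^{kx+v}$, and it is invariant under $(k,v)\mapsto(-k,v)$. Substituting $x^2=\hat u/c$ therefore defines a class $\Phi$ in the completion of $H^*_T(M)$.

Fix a vertex $a$. Split $(TM\otimes\C)|_{F_a}$ into weight bundles, and assign the weight $ka+v$ to the term $e^{kx+v}$. Collecting terms of equal weight, we write
\[\big(\ch_T(TM\otimes\C)-\Phi\big)\big|_{F_a}=\sum_{w\in V}e^w g_a(w),\qquad g_a(w)\in H^*(F_a;\Q).\]
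By Lemma \ref{lem:global}, $g_a(w)$ has no component in degree zero if $a\neq0$.

\begin{lemma}\label{lem:chern}
All the classes $g_a(w)$ vanish. In particular, $\ch_T(TM\otimes\C)=\Phi$, and $\delta_0=\delta$ if $0\in A$.
\end{lemma}

\begin{proof}
Let $b\neq0$ be a vertex, and assume that $a=0$ or that $a$ and $b$ are linearly independent. We claim that no coset $\theta=w+\Q(b-a)$ meets the support of $g_a$ only in $w$.

Assume that $g_a$ vanishes on $\theta\setminus\{w\}$. Let $N$ be the face of the line through $a$ and $b$. Set $z=x-a$ if $a\neq0$, and set $z=\hat u$ if $a=0$. In both cases, $z$ generates $H^*_T(N)$ over $R$ and restricts to a generator of $H^*(F_a;\Q)$, and its value at $F_b$ is non-zero.

The subtorus annihilated by $b-a$ fixes $N$. Take the isotypic summand of $(TM\otimes\C)|_N$ belonging to $\theta$, subtract from its Chern character the terms of $\Phi$ whose weight at $a$ lies in $\theta$, and multiply by $e^{-w}$. The resulting class $\eta$ on $N$ restricts to $g_a(w)$ on $F_a$, and it vanishes at the points of $F_b$.

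For $j<\chi(F_a)$, the component of $\eta$ in the degree of $z^j$ is a polynomial in $z$ over $R$ of degree at most $j$. The classes $1,z,\ldots,z^j$ remain independent over $R$ on $F_a$, and $g_a(w)$ has rational coefficients. So this component is a rational multiple of $z^j$. Evaluating at $F_b$ shows that it is zero. Hence $g_a(w)=0$, which proves the claim.

Now let $a\neq0$ and $w\notin\Q a$. Apply the containment lemma to $Z_0=a+\Q w$. The function $g_a|_U$ is supported in $U_1\cup U_2$, since the other lines in $Z$ through $a$ have no second vertex. By the claim and the cancellation lemma, $g_a(w)=0$. So $g_a$ is supported on $\Q a$. A coset of $\Q(b-a)$, with $b\notin \Q a$, meets this line at most once, so the claim gives $g_a=0$.

Finally let $a=0$, and apply the containment lemma to $Z_0=\Q w$ for any $w\neq0$. If $w'\in U\setminus(U_1\cup U_2)$ and $b\in A_1$, then $b+\Q w'$ is non-radial and has at most two vertices. So $\delta(w')=\delta_b(w')=0$. There is no actual or linear weight $w'$ at $F_0$ either. Hence $g_0|_U$ is supported in $U_1\cup U_2$, and it vanishes by the claim and the cancellation lemma.
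\end{proof}

\begin{lemma}\label{lem:radial}
We have $c=\pm1$ and $\ep=0$.
\end{lemma}

\begin{proof}
Let $a$ be a non-zero vertex, let $U\subseteq V$ be a subspace containing $a$, and write $\dim M_U=4n$. By Lemma \ref{lem:Petrie}(1), $\delta$ does not alter the product of the weights in any direction. The product formula for $M_U$ therefore reads
\[\Big|\int_{M_U}u^n\Big|\cdot\prod_{k>0}k^{\ep(k)}=|c|^n.\]
Taking $U=V$ gives $\prod k^{\ep(k)}=|c|^m$. Taking $U=\Q a$, we find that $|c|^{n-m}$ is an integer for some $n<m$. Since $c\in\Z$, it follows that $c=\pm1$ and $\prod k^{\ep(k)}=1$.

If $\ep(k)=0$ for all $k\geq3$, this product formula and $\sum\ep(k)=0$ imply $\ep=0$. Suppose instead that the largest $k$ with $\ep(k)\neq0$ is at least three. Choose a Euclidean norm on $V$ and a vertex $a$ of maximal norm $\rho$. The linear weights have norm at most $2\rho$. The same holds for the support of $\delta$, by Lemma \ref{lem:Petrie}(2) and \eqref{eqn:missing}. By Lemma \ref{lem:chern}, the bundle $E$ of weight $ka$ over $F_a$ thus has rank $r=\ep(k)>0$ and Chern character $re^{ky_a}$. Moreover, no larger multiple of $a$ is a weight at $F_a$, and all weights at the other fixed-point components of $M_{\Q a}$ have norm less than $k\rho$.

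Let $N\subseteq M_{\Q a}$ be the component containing $F_a$ of the fixed-point set of the kernel of the character $ka$. The weights of $N$ are multiples of $ka$. So $N^T=F_a$, and the normal bundle of $F_a$ in $N$ is $E$.

On a spin manifold with a circle action, the fixed-point set of every finite subgroup of the circle is orientable (see Edmonds \cite{Edmonds} and Bott--Taubes \cite[Section 10]{BottTaubes}). The manifold $M$ is spin, and $N$ is a fixed-point component of a torus acting on such a set. So $N$ is orientable. Since $F_a$ is a cohomology $\CP^s$, the localization formula gives
\[0=\int_N1=\pm\int_{F_a}\frac{1}{k^r(a+y_a)^r}=\pm\binom{r+s-1}{s}\frac{1}{k^ra^{r+s}},\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank4}]
Replace $u$ by $cu$, so that $x^2=u$. Restrict the identity in Lemma \ref{lem:chern} to ordinary cohomology. Since $\sum\delta(w)=0$ and $\ep=0$, we obtain
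\[\ch(TM\otimes\C)=(2m+2)(e^x+e^{-x})-2-e^{2x}-e^{-2x}.\]
This determines the rational Pontryagin classes as claimed, and $H^*(M;\Z)$ has no torsion.
\end{proof}

\section{Rank one}\label{sec:rank1}

In the integrality lemma, faces with several vertices tie the generator of $H^2(F_a;\Z)$ to the class $\hat u$. Nothing does so when the fixed-point set of a circle action is connected. The class $\hat u$ may then restrict to $ty+\gamma y^2$ with $\gamma\neq\pm1$. We show that this occurs.

\begin{theorem}\label{thm:rank1}
Let $m\geq3$ be odd, let $k$ be a positive integer all of whose prime factors exceed $2m+2$, and set $\gamma=k^2$. There is a closed smooth manifold $M\simeq\HP^m$ with
\[p(M)=(1+\gamma u)^{2m+2}(1+4\gamma u)^{-1}\]
that admits a smooth semifree circle action whose fixed-point set is a homotopy $\CP^m$.
\end{theorem}

We use the following results of Serre for primes $p$ dividing $\gamma$. There is no $p$--torsion in $\pi_i(\mathrm{S}^3)$ for $i\leq4m+2$, or in the stable stems through degree $4m$. Also, $H^*(K(\Z,4);\Z_{(p)})$ is polynomial through degree $4m+2$. Cohomology is integral in this section unless indicated otherwise.

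We begin with the linear action. Let $\Un(2)$ act from the right on the unit sphere of complex $(m+1)\times2$ matrices. The quotient by $\SU(2)$ is $\HP^m$, and $\sone=\Un(2)/\SU(2)$ acts on it semifreely. The matrices of rank one give the fixed-point set $\CP^m$. Let $\nu_0$ be its normal bundle, a complex bundle of rank $m$. Let $W_0$ be the orbit space of the complement of an open tubular neighborhood. Its boundary $P_0$ is the projective bundle of $\nu_0$.

The matrices of rank two retract onto the Stiefel manifold $V_2(\C^{m+1})$, so $W_0$ is homotopy equivalent to the Grassmannian of planes in $\C^{m+1}$. Set $t=c_1$ and $u_0=-c_2$ in the cohomology of $B\Un(2)$. Then
\[H^*(W_0)=\Z[t,u_0]/(h_m,h_{m+1}),\]
where $h_i$ is the $i$-th complete symmetric polynomial in the Chern roots. The two relations form a regular sequence, and $h_m$ is monic in $t$. Over $\CP^m$, the equivariant Chern roots are $-y_0$ and $t+y_0$ for a generator $y_0$. So $u_0$ restricts to $y_0(t+y_0)$.

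Choose a smooth map $\phi\colon\CP^m\to\CP^m$ with $\phi^*y_0=\gamma y$, where $y$ is a generator. Let $P=\phi^*P_0$, and set $u=y(t+\gamma y)\in H^4(P)$. Under $P\to P_0\subseteq W_0$, the class $u_0$ pulls back to $\gamma u$. From now on, $h_i$ stands for $h_i(t,\gamma u)$.

\begin{lemma}\label{lem:Lagrangian}
The image $I$ of $\Z[t,u]\to H^*(P)$ is a direct summand that equals its own annihilator under the cup product pairing. In degrees at most $2m$, the kernel of this map is spanned by $h_m$.
\end{lemma}

\begin{proof}
The classes $t^iy^j$ with $0\leq i\leq m-1$ and $0\leq j\leq m$ form a basis of $H^*(P)$. For $0\leq j\leq i\leq m-1$, the class $t^{i-j}u^j$ is $t^iy^j$ plus basis elements of higher order in $y$. These $m(m+1)/2$ classes therefore span a direct summand of half the rank. Polynomials in $t$ and $\gamma u$ come from $W_0$, so they vanish on $[P]$. Hence $I$ is isotropic. It must then equal this summand and be its own annihilator. The only monomial in $t$ and $u$ of degree at most $2m$ that is missing from our list is $t^m$, and $h_m$ is a monic relation.
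\end{proof}

Let $B$ be the homotopy pullback of $u_0\colon W_0\to K(\Z,4)$ and multiplication by $\gamma$ on $K(\Z,4)$. It is simply connected and carries a class $u$ with $\gamma u=u_0$. The fibration $B\to W_0$ has fiber $K(\Z/\gamma,3)$, so it is a homology isomorphism after inverting $\gamma$. The map $P\to W_0$ lifts to $B$, and the two classes named $u$ correspond.

\begin{lemma}\label{lem:B}
The map $H^i(B)\to H^i(P)$ is injective with image $I^i$ for $i\leq2m$. The groups $H_i(B)$ are free for $i\leq 2m$ and for $i=4m-2$.
\end{lemma}

\begin{proof}
We claim that $H^*(B)=\Z[t,u]/(h_m,h_{m+1})$ through degree $4m$. This is clear after inverting $\gamma$, so fix a prime $p$ dividing $\gamma$. Let $B_\infty$ be the analogous pullback over $B\Un(2)$. By Serre's results, $(t,u)\colon B_\infty\to K(\Z,2)\times K(\Z,4)$ shows that $H^*(B_\infty;\Z_{(p)})=\Z_{(p)}[t,u]$ through degree $4m+1$.

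The map $B\to B_\infty$ has homotopy fiber $V_2(\C^{m+1})$, whose exterior generators transgress to $h_m$ and $h_{m+1}$ up to sign. These classes form a regular sequence in $\Z_{(p)}[t,u]$. Indeed, the quotient by the monic polynomial $h_m$ is torsion-free, and the sequence is regular over $\Q$. The claim follows from the Serre spectral sequence.

The first statement now follows from Lemma \ref{lem:Lagrangian}. The second follows from universal coefficients, since $H^*(B)$ is free through degree $2m$ and vanishes in odd degrees below $4m$.
\end{proof}

For an oriented stable vector bundle $\xi$ over a space $X$ of finite type, let $\Omega_n(X;\xi)$ be the bordism group of closed $n$--manifolds mapping to $X$ together with a stable isomorphism between the tangent bundle and the pullback of $\xi$. For $n\leq4m$, the Hurewicz map $\Omega_n(X;\xi)\to H_n(X)$ has finite kernel and cokernel of order prime to $\gamma$. This follows from the Atiyah--Hirzebruch spectral sequence.

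Let $\tau=T\CP^m$, and let $\xi$ be the pullback of $TW_0$ to $B$. Pulling back the bundles $P$ and $P_0$ defines the horizontal maps in a commutative square
\[\begin{array}{ccc}
\Omega_{2m}(\CP^m;\phi^*\tau)&\xrightarrow{\ \Pi\ }&\Omega_{4m-2}(B;\xi)\\
\downarrow{\scriptstyle\phi_*}&&\downarrow\\
\Omega_{2m}(\CP^m;\tau)&\xrightarrow{\ \Pi_0\ }&\Omega_{4m-2}(W_0;TW_0).
\end{array}\]
The vertical maps are isomorphisms after inverting $\gamma$. Also $\Pi_0[\mathrm{id}]=[\partial W_0]=0$.

\begin{lemma}[The fixed-point set]\label{lem:F}
There is a closed smooth manifold $F$ with a homotopy equivalence $F\to\CP^m$ that represents an element in the kernel of $\Pi$.
\end{lemma}

\begin{proof}
After inverting $\gamma$, there is a unique element $\alpha$ with $\phi_*\alpha=\gamma^m[\mathrm{id}]$. Since $\phi$ has degree $\gamma^m$, the Hurewicz image of $\alpha$ is the integral class $[\CP^m]$. The kernel and cokernel of the Hurewicz map have order prime to $\gamma$, so $\alpha$ comes from an element $\beta\in\Omega_{2m}(\CP^m;\phi^*\tau)$ with Hurewicz image $[\CP^m]$.

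By the square, $\Pi(\beta)$ is annihilated by a power of $\gamma$. Its Hurewicz image vanishes because $H_{4m-2}(B)$ is free. So it also has order prime to $\gamma$, and $\Pi(\beta)=0$.

The element $\beta$ is represented by a normal map of degree one. As $m$ is odd, its surgery obstruction is a Kervaire invariant. We compute it using the theory of Browder \cite{Browder69} and Brown \cite{Brown}. The Wu class $v_{m+1}$ of $\CP^m$ vanishes, and a choice of Wu orientation defines a homomorphism $K\colon\Omega_{2m}(\CP^m;\tau)\to\Z/8$. Its value on a manifold is the Brown invariant of a quadratic form on the middle cohomology with $\Z/2$ coefficients. Pulling back the orientation along $\phi$ gives the homomorphism $K\circ\phi_*$. For a normal map of degree one, the form restricts on the surgery kernel to twice the form defining the Kervaire obstruction.

Since $H^m(\CP^m;\Z/2)=0$, we have $K[\mathrm{id}]=0$, and $K(\phi_*\beta)$ is four times the Kervaire obstruction of $\beta$. As $\gamma$ is odd, $K(\phi_*\beta)=\gamma^mK[\mathrm{id}]=0$. So $\beta$ is represented by a homotopy equivalence (see \cite{BrowderBook}).
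\end{proof}

Let $\nu$ be the pullback of $\nu_0$ to $F$. Its projective bundle is homotopy equivalent to $P$, and we denote it by $P$ from now on.

\begin{lemma}[The free part]\label{lem:W}
There is a compact, simply connected manifold $W$ with boundary $P$ such that $P\to B$ extends over $W$ and $H^*(W)\to H^*(P)$ is injective with image $I$.
\end{lemma}

\begin{proof}
Set $r=2m-1$. By Lemma \ref{lem:F}, $P$ bounds a $(2r+1)$--manifold $W$ over $(B,\xi)$. After surgery below the middle dimension, $W\to B$ is $r$--connected. By Lemma \ref{lem:B}, $H_i(P)\to H_i(B)$ is onto for $i\leq r+1$. Since $P$ has no odd homology, $H_{r-1}(W,P)=H_{r-1}(B,P)=0$. Hence $H_{r+1}(W)\cong H^r(W,P)$ is free.

Attach $(r+1)$--cells to $W$ to obtain a finite complex $W_1$ with an $(r+1)$--connected map to $B$. The group $H_{r+1}(W_1)$ is free. By the relative Hurewicz theorem, $\pi_{r+2}(B,W_1)$ maps onto the kernel of $H_{r+1}(W_1)\to H_{r+1}(B)$. Attach $(r+2)$--cells along lifts of a basis of this kernel. We obtain a finite complex $W'\supseteq W$ over $B$ with
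\[H_i(W')\cong H_i(B)\ \text{ for } i\leq r+1,\qquad H_i(W')\cong H_i(W)\ \text{ for } i\geq r+2.\]

Let $i\geq r+2$ and $j=2r+1-i\leq r-1$. Through degree $j$, the cohomology of $W$ is that of $B$, so it injects into $H^*(P)$ with image $I$. By duality, $H_i(P)\to H_i(W)$ is onto, and $H_i(W)\cong H^{j-1}(P)/I^{j-1}$ is free. Thus $H_*(W')$ is free and $H_*(P)\to H_*(W')$ is onto in all degrees.

It follows that $H^*(W')$ injects into $H^*(P)$. The image contains $I$, and it is isotropic because $[P]$ vanishes in $W'$. So it equals $I$. The boundary map identifies $H_*(W',P)$ with the annihilator of $I$ in $H_*(P)$, which is $I\cap[P]$ by Lemma \ref{lem:Lagrangian}. Therefore $(W',P)$ is a Poincar\'e pair whose fundamental class is the image of $[W,P]$.

The inclusion $W\to W'$ is a normal map of degree one that is the identity on the boundary. The dimension is odd and $W'$ is simply connected, so there is no surgery obstruction \cite{BrowderBook}. Surgery on the interior makes the map a homotopy equivalence.
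\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank1}]
Pull back the circle bundle over $W_0$ to a circle bundle $\widetilde W\to W$. Its boundary is the sphere bundle of $\nu$. Set
\[M=D(\nu)\cup\widetilde W.\]
The circle acts smoothly and semifreely on $M$ with fixed-point set $F$, and there is an equivariant map $f\colon M\to\HP^m$. Since $t$ generates $H^2(W)$, both $\widetilde W$ and $M$ are simply connected.

The map $H^*(F)[t]\to H^*(P)$ is onto. By the Mayer--Vietoris sequence, $H^*_{\sone}(M)$ is the preimage of $I$ under this map. In particular, it contains $u=y(t+\gamma y)$, and $f^*u_0=\gamma u$. Multiplication by $t$ is injective, so $H^*(M)=H^*_{\sone}(M)/(t)$. This lies in even degrees, so it is torsion-free by duality. The map $f$ is a rational isomorphism on each term of the Mayer--Vietoris sequence, so $M$ has the Betti numbers of $\HP^m$. Finally, localization gives
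\[\int_Mu^m=\pm\int_F\frac{y^m(t+\gamma y)^m}{t^m+c_1(\nu)t^{m-1}+\cdots+c_m(\nu)}=\pm1.\]
Hence $H^*(M)=\Z[u]/(u^{m+1})$.

By construction, $TF$ is stably the pullback of $\tau$, and $\nu$ is the pullback of $\nu_0$. So the equivariant Pontryagin classes of $M$ and the pullbacks of those of $\HP^m$ agree on $F$. Restriction to $F$ is injective, and therefore
\[p(M)=f^*p(\HP^m)=(1+\gamma u)^{2m+2}(1+4\gamma u)^{-1}.\]

It remains to identify the homotopy type. Since $k$ is odd, Sullivan \cite{Sullivan} provides a self-map $\psi$ of $\HP^\infty$ that is multiplication by $k^2$ on $H^4$. It is an equivalence after inverting $k$, and $\pi_i(\HP^\infty)$ is finite of order prime to $k$ for $4<i\leq4m+1$. So the only non-zero homotopy group of its fiber through degree $4m$ is $\pi_3=\Z/k^2$. The only obstruction to lifting $f$ through $\psi$ is then $f^*u_0$ modulo $k^2$, which vanishes. A lift pulls $u_0$ back to $u$. It deforms into $\HP^m$, and the resulting map is a homotopy equivalence by Whitehead's theorem.
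\end{proof}

\end{document}
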